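\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{Z}_{\ge0}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\In}{\operatorname{in}}
\newcommand{\Out}{\operatorname{out}}

\title{Unimodality of $h^*$-vectors of flow polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

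\begin{document}
\maketitle

\begin{abstract}
For an acyclic directed multigraph $G$ and a vector $a$ of nonnegative integer supplies, let $\F_G(a)$ be the polytope of flows that carry these supplies to a common sink.
We show that the Ehrhart $h^*$-vector of $\F_G(a)$ is always unimodal.
Thus Stanley's unimodality conjecture, recently disproved for general polytopes with the integer decomposition property, is true for these flow polytopes.
The result follows from a quadratic inequality between three consecutive coefficients, which we obtain from the Hodge index theorem.
It applies to Tesler polytopes, generalized Pitman--Stanley polytopes, and all faces of Gelfand--Tsetlin polytopes.
\end{abstract}

\section{Introduction}
Let $P$ be a lattice polytope of dimension $d$, and let $L_P(m)$ count the lattice points of $mP$. By theorems of Ehrhart and Stanley (see~\cite{Sta80}), there are nonnegative integers $h_0,\ldots,h_d$ with
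\begin{equation}\label{eq:hstar}
\sum_{m\ge0}L_P(m)x^m=\frac{h_0+h_1x+\cdots+h_dx^d}{(1-x)^{d+1}}.
\end{equation}
They form the \emph{$h^*$-vector} of $P$.
Let $G$ be a directed multigraph on $[n+1]=\{1,\ldots,n+1\}$ with edge set $E$, in which every edge goes from a smaller vertex to a larger one. Write $\In(v)$ and $\Out(v)$ for the sets of edges entering and leaving $v$. For $a\in\N^n$, the \emph{flow polytope} is
\begin{equation}\label{eq:flow}
\F_G(a)=\Bigl\{f\in\R_{\ge0}^E:\ \sum_{e\in\Out(v)}f_e-\sum_{e\in\In(v)}f_e=a_v\ \text{ for all }v\in[n]\Bigr\}.
\end{equation}
The vertex $n+1$ is the sink. We assume throughout that the supplies $a_v$ are nonnegative, as in the Lidskii formulas of~\cite{BV08,MM19}.

Flow polytopes link Ehrhart theory with representation theory, since their lattice points are counted by Kostant partition functions~\cite{BV08}.
Pitman--Stanley polytopes, Tesler polytopes and Gelfand--Tsetlin polytopes are all of the form~\eqref{eq:flow}; see~\cite{LMS19,MM19,MMR17}.
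We are concerned with the shape of their $h^*$-vectors.

\begin{definition}
A nonnegative sequence $(h_0,\ldots,h_d)$ is \emph{unimodal} if $h_0\le\cdots\le h_i\ge\cdots\ge h_d$ for some $i$.
It is \emph{trapezoidal} if there are indices $i_1\le i_2\le i_3$ such that
\begin{equation*}
h_0<\cdots<h_{i_1}=\cdots=h_{i_2}>\cdots>h_{i_3}
\qquad\text{and}\qquad h_i=0\ \text{ for } i>i_3.
\end{equation*}
Every trapezoidal sequence is unimodal.
\end{definition}

A lattice polytope $P$ has the \emph{integer decomposition property} (IDP) if every lattice point of $mP$ is a sum of $m$ lattice points of $P$. All flow polytopes have this property.
A conjecture going back to Stanley~\cite{Sta89}, and stated as a question by Schepers and Van Langenhoven~\cite{SVL13}, predicted that every IDP polytope has a unimodal $h^*$-vector.
Ferroni~\cite{Fer26} recently found counterexamples, which even have regular unimodular flag triangulations. The conjecture therefore has to be decided separately for the classical families of IDP polytopes.

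For flow polytopes there are several partial results.
They have regular unimodular triangulations~\cite{HPPS21}, so their $h^*$-vectors decrease weakly from the index $\lfloor(d+1)/2\rfloor$ onward~\cite{Ath04}, and are unimodal in the Gorenstein case by a theorem of Bruns and R\"omer~\cite{BR07}.
Von Bell et al.~\cite{BBB24} showed that this case includes the unit flow polytopes of full graphs, and Hibi and Miyashita~\cite{HM26} proved unimodality for nearly Gorenstein IDP polytopes.
Avila, Ferroni, and Morales~\cite{AFM26} proved that Pitman--Stanley polytopes have real-rooted $h^*$-polynomials.
Leake and Mohammadi Yekta~\cite{LM26} obtained log-concavity inequalities for lattice point counts of totally unimodular polytopes, but these do not concern the numerator in~\eqref{eq:hstar}.
To our knowledge, unimodality for arbitrary $G$ and $a$ has remained open. We prove it in a stronger form.

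\begin{theorem}\label{thm:main}
Let $a\in\N^n$, and suppose that $\F_G(a)$ is nonempty and has dimension $d$. Then its $h^*$-vector satisfies
\begin{equation}\label{eq:main}
\bigl((d+3)h_{i-1}-h_i\bigr)\bigl((d+3)h_{i+1}-h_i\bigr)\le(d+2)^2h_i^2,
\qquad 1\le i\le d-1,
\end{equation}
and is trapezoidal. In particular, it is unimodal.
\end{theorem}

The proof realizes $h_{i-1}-h_i$ and $h_{i+1}-h_i$ as the self-intersections of two disjoint divisors, for a pairing that obeys the Hodge index theorem. The two differences then cannot both be positive.
The use of slices of the cube in this kind of argument has precedents.
Ehrenborg, Readdy, and Steingr\'{\i}msson~\cite{ERS98} expressed refined Eulerian numbers as mixed volumes of adjacent slices.
Berget, Spink, and Tseng~\cite{BST23} and Nadeau and Tewari~\cite{NT23} expressed numerators of certain rational generating functions as intersection numbers on the permutohedral variety, and~\cite{BST23} combines such numbers with Hodge theory to study $h$-vectors of matroids.
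Gao and Yuan~\cite{GY26} applied the Alexandrov--Fenchel inequality to flat arrangement polynomials.
Our main additional ingredient is Proposition~\ref{prop:Y}, which handles any number of sources at once.

Section~\ref{sec:prelim} gives a formula for the number of integer flows and collects the facts we need from intersection theory.
Section~\ref{sec:varieties} constructs two varieties and computes their intersection numbers.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:app} applies it to three families of polytopes.

\section{Preliminaries}\label{sec:prelim}
Fix a nonempty flow polytope $P=\F_G(a)$ of dimension $d$.
The incidence matrix of $G$ is totally unimodular, so $P$ is a lattice polytope with the IDP~\cite[Chapter~19]{Sch86}.
Its Ehrhart ring is therefore standard graded, and it is Cohen--Macaulay by Hochster's theorem~\cite{Hoc72}.
Hence the $h^*$-vector is the Hilbert function of a standard graded Artinian algebra~\cite{Sta78}, which gives the following well-known fact.

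\begin{lemma}\label{lem:support}
We have $h_0=1$, and $h_i=0$ implies $h_j=0$ for all $j>i$.
\end{lemma}

We now normalize $G$. Delete each edge on which all flows in $P$ vanish, then delete each isolated vertex other than the sink, and relabel the vertices in order. This changes neither $d$ nor $L_P$.
By averaging, $P$ now contains a flow that is positive on every edge. Consequently each $v\in[n]$ has an outgoing edge, and it has an incoming edge if $a_v=0$.
Put $o_v=|\Out(v)|\ge1$. Choosing one outgoing edge at each $v\in[n]$ gives a unitriangular submatrix of the system in~\eqref{eq:flow}, so its $n$ equations are independent and
\begin{equation}\label{eq:dim}
d=|E|-n=\sum_{v=1}^n(o_v-1).
\end{equation}

Next, for each $v\in[n]$, add $a_v$ new vertices, each with a single edge directed to $v$. We call them \emph{sources} and denote the set of all sources by $S$.
From now on $\In(v)$ refers to the enlarged graph, so that $r_v:=|\In(v)|\ge1$.
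Then $L_P(m)$ is the number of ways to put nonnegative integers on the edges so that each edge leaving a source carries $m$ and flow is conserved at $1,\ldots,n$.

Let $H_j$ be the complete homogeneous symmetric polynomial of degree $j$, with $H_j=0$ for $j<0$. Write $u(e)$ for the tail of an edge $e$, and $|x|$ for the sum of the entries of a vector $x$.
Take variables $\eps$ and $t_u$ for $u\in S\cup[n]$. For $v\in[n]$, let $M_v$ be the operator on polynomials that commutes with multiplication by the variables other than $t_v$ and satisfies
\begin{equation*}
M_v(t_v^j)=H_j\bigl(t_{u(e)}:e\in\In(v)\bigr),\qquad j\ge0.
\end{equation*}
Here $H_j$ has $r_v$ arguments, which repeat when there are parallel edges. Define
\begin{equation}\label{eq:Phi}
\Phi_n=1,\qquad
\Phi_{v-1}=M_v\bigl((t_v+\eps)^{o_v-1}\Phi_v\bigr)\quad\text{for } v=n,\ldots,1.
\end{equation}
The polynomial $\Phi_v$ involves only $\eps$ and the $t_u$ with $u\in S\cup[v]$. By~\eqref{eq:dim}, $\Phi_0$ is homogeneous of degree $d$.
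The next statement is a form of the Lidskii formula of Baldoni and Vergne~\cite{BV08}; see also~\cite{GHY25,MM19}. We prove it directly.

\begin{proposition}\label{prop:count}
Write $\Phi_0=\sum_{j\in\N^S}c_j\,\eps^{d-|j|}\prod_{s\in S}t_s^{j_s}$. Then
\begin{equation*}
L_P(m)=\sum_{j}c_j\prod_{s\in S}\binom{m}{j_s}\qquad\text{for all integers } m\ge0.
\end{equation*}
\end{proposition}

\begin{proof}
For $0\le v\le n$, let $C_v$ be the set of edges with tail in $S\cup[v]$ and head in $\{v+1,\ldots,n+1\}$.
For $x\in\N^{C_v}$, let $K_v(x)$ count the extensions of $x$ by nonnegative integers on the edges leaving $v+1,\ldots,n$ such that flow is conserved at these vertices.
Then $K_n=1$ and $L_P(m)=K_0(m,\ldots,m)$.
The set $C_{v-1}$ arises from $C_v$ by replacing $\Out(v)$ with $\In(v)$, and
\begin{equation}\label{eq:K}
K_{v-1}(x',x'')=\sum_{y\in\N^{\Out(v)},\ |y|=|x''|}K_v(x',y),
\end{equation}
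where $x''$ is indexed by $\In(v)$ and $x'$ by the remaining edges of $C_{v-1}$.

Say that a polynomial $\sum_j b_j\prod_e\tau_e^{j_e}$ \emph{represents} the function $\sum_j b_j\prod_e\binom{x_e}{j_e}$.
We claim that $K_v$ is represented by a polynomial $\Psi_v$ in the variables $\tau_e$, $e\in C_v$, which becomes $\Phi_v|_{\eps=1}$ under the substitution $\tau_e\mapsto t_{u(e)}$.
For $v=n$, take $\Psi_n=1$. To pass from $v$ to $v-1$, we use the Vandermonde identities
\begin{align*}
\sum_{|y|=z}\ \prod_{e\in\Out(v)}\binom{y_e}{j_e}
&=\binom{z+o_v-1}{|j|+o_v-1}
=\sum_{i}\binom{o_v-1}{i}\binom{z}{|j|+i},\\
\binom{|x''|}{i}&=\sum_{|j|=i}\ \prod_{e\in\In(v)}\binom{x''_e}{j_e}.
\end{align*}
Together with~\eqref{eq:K}, they show that a polynomial $\Psi_{v-1}$ representing $K_{v-1}$ is obtained from $\Psi_v$ in three steps: set $\tau_e=t_v$ for all $e\in\Out(v)$, multiply by $(t_v+1)^{o_v-1}$, and replace each power $t_v^i$ by $H_i(\tau_e:e\in\In(v))$.
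After the substitution $\tau_e\mapsto t_{u(e)}$, this is the recursion~\eqref{eq:Phi} at $\eps=1$, so the claim holds.
Since $C_0$ has exactly one edge for each source, the case $v=0$ is the proposition.
\end{proof}

All varieties below are complex. We work in Chow rings with rational coefficients~\cite{Ful98}, write $\int_X$ for the degree map, and omit pullbacks from the notation.
For a vector bundle $\mathcal V$, let $\PP(\mathcal V)$ be the bundle of its rank-one quotients. It carries a tautological surjection $\mathcal V\to\OO(1)$.
The next lemma is the usual formula for Segre classes~\cite[Chapter~3]{Ful98}.

\begin{lemma}\label{lem:segre}
Let $\LL_1,\ldots,\LL_r$ be line bundles on a smooth projective variety $X$, let $\pi:\PP(\LL_1\oplus\cdots\oplus\LL_r)\to X$ be the projection, and put $t=c_1(\OO(1))$. Then
\begin{equation*}
\pi_*(t^{r-1+j})=H_j\bigl(c_1(\LL_1),\ldots,c_1(\LL_r)\bigr),\qquad j\ge1-r.
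\end{equation*}
\end{lemma}

We use the Hodge index theorem in the following standard form.

\begin{lemma}\label{lem:hodge}
Let $X$ be a smooth irreducible projective variety of dimension $D\ge2$, and let $\eta_1,\ldots,\eta_{D-2}$ be first Chern classes of globally generated line bundles.
For divisor classes $\alpha,\beta$, put $\langle\alpha,\beta\rangle=\int_X\alpha\beta\,\eta_1\cdots\eta_{D-2}$.
If $\langle\alpha,\alpha\rangle>0$, then $\langle\alpha,\alpha\rangle\langle\beta,\beta\rangle\le\langle\alpha,\beta\rangle^2$.
\end{lemma}

\begin{proof}
Replace each $\eta_j$ by $\eta_j+\delta A$, where $A$ is ample and $\delta>0$ is rational and so small that $\langle\alpha,\alpha\rangle$ stays positive.
The new classes are ample. By Bertini's theorem, the new pairing is a positive multiple of the intersection pairing of the restrictions to a smooth irreducible surface in $X$.
The inequality holds on that surface by~\cite[Theorem~V.1.9]{Har77}. Now let $\delta\to0$.
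\end{proof}

\section{Two varieties attached to a slice of the cube}\label{sec:varieties}
Fix integers $k,l\ge1$ and put $N=k+l+1$. Consider the $(N-1)$-dimensional polytope
\begin{equation*}
Q=\bigl\{x\in[0,1]^N:\ x_1+\cdots+x_N=l+\tfrac12\bigr\}.
\end{equation*}
At each vertex of $Q$, exactly $k$ coordinates are $0$, exactly $l$ are $1$, and one coordinate $x_b$ is $\frac12$.
The edges at this vertex have directions $\pm(e_i-e_b)$ with $i\ne b$, which form a basis of the lattice of integer vectors with sum zero.
The normal fan of $Q$ therefore defines a smooth projective toric variety $B=B_{k,l}$ of dimension $N-1$. We refer to~\cite{CLS11} for background on toric varieties.

Let $Z_i$ and $Z_i'$ be the invariant divisors of $B$ that correspond to the facets $x_i=0$ and $x_i=1$. The face structure of $Q$ gives
\begin{equation}\label{eq:faces}
\bigcap_{i\in I}Z_i\cap\bigcap_{i\in I'}Z_i'\ne\emptyset
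\quad\Longleftrightarrow\quad
I\cap I'=\emptyset,\quad |I|\le k,\quad |I'|\le l.
\end{equation}
The character $e_i-e_j$ has divisor $Z_i-Z_i'-Z_j+Z_j'$. Hence the line bundle $\EE=\OO(Z_i'-Z_i)$ does not depend on $i$, up to isomorphism. Put
\begin{equation*}
\eps=c_1(\EE),\qquad \zeta_i=[Z_i],\qquad \zeta_i'=[Z_i']=\zeta_i+\eps.
\end{equation*}
By the Jurkiewicz--Danilov theorem~\cite[Sections~12.4--12.5]{CLS11}, the Chow ring of $B$ is the quotient of $\Q[\zeta_1,\ldots,\zeta_N,\eps]$ by the ideal generated by
\begin{equation}\label{eq:relations}
\zeta_i\zeta_i'\quad(i\in[N]),\qquad
\prod_{i\in I}\zeta_i\quad(|I|=k+1),\qquad
\prod_{i\in I}\zeta_i'\quad(|I|=l+1).
\end{equation}

For a polynomial $\varphi\in\Q[\zeta_1,\ldots,\zeta_N,\eps]$ and a set $J\subseteq[N]$, let $\varphi[J]$ be the value of $\varphi$ at
\begin{equation*}
\eps=1,\qquad \zeta_i=-1\ \text{ for } i\in J,\qquad \zeta_i=0\ \text{ for } i\notin J.
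\end{equation*}
Thus $\zeta_i'[J]$ is $0$ for $i\in J$ and $1$ for $i\notin J$.
The following formula is an instance of localization for circle quotients~\cite{Kal95}, and it is easy to check from~\eqref{eq:relations}.

\begin{lemma}\label{lem:integral}
If $\varphi$ is homogeneous of degree $N-1$, then
\begin{equation*}
\int_B\varphi=\sum_{J\subseteq[N],\ |J|\le k}(-1)^{|J|}\varphi[J].
\end{equation*}
\end{lemma}

\begin{proof}
We first show that the sum vanishes when $\varphi$ is a multiple of one of the generators in~\eqref{eq:relations}. For the first two kinds, every summand is zero.
Suppose that $\varphi=\psi\prod_{i\in I}\zeta_i'$ with $|I|=l+1$, so that $\psi$ has degree $k-1$.
Only subsets of the $k$-element set $[N]\setminus I$ contribute, and the sum becomes
\begin{equation*}
\sum_{J\subseteq[N]\setminus I}(-1)^{|J|}\psi[J].
\end{equation*}
Each monomial of $\psi$ omits some variable $\zeta_i$ with $i\notin I$, so its contributions cancel in pairs.

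Both sides are therefore linear functionals on the top graded piece of the Chow ring, which is one-dimensional.
The monomial $\zeta_1\cdots\zeta_k\,\zeta_{k+1}'\cdots\zeta_{N-1}'$ is the class of a torus-fixed point, so its integral is $1$.
In the sum for this monomial only $J=[k]$ contributes, and it gives $(-1)^k(-1)^k=1$.
\end{proof}

For $j\ge0$, define the homogeneous polynomial of degree $j$
\begin{equation*}
g_j=\sum_{i=0}^{k}\binom ki\eps^i\,H_{j-i}(\zeta_1,\ldots,\zeta_N).
\end{equation*}
Its generating function is $\sum_jg_jx^j=(1+\eps x)^k\prod_{i=1}^N(1-\zeta_ix)^{-1}$. Therefore
\begin{equation}\label{eq:g}
g_j[J]=\binom{k-|J|}{j}\qquad\text{for } |J|\le k.
\end{equation}
Our second variety realizes products of the $g_j$ by globally generated line bundles.

\begin{proposition}\label{prop:Y}
Let $S$ be a nonempty finite set. There exist a smooth irreducible projective variety $Y$ of dimension $N-1$, a morphism $\rho:Y\to B$, and line bundles $\LL_s$ on $Y$ for $s\in S$, with the following properties.
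\begin{enumerate}
\item[\rm(i)] Both $\LL_s$ and $\LL_s\otimes\EE$ are globally generated for each $s\in S$.
\item[\rm(ii)] The classes $t_s=c_1(\LL_s)$ satisfy $\rho_*\bigl(\prod_{s}t_s^{j_s}\bigr)=\prod_{s}g_{j_s}$ for all $j\in\N^S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose sections $y_i$ of $\OO(Z_i)$ and $z_i$ of $\OO(Z_i)\otimes\EE$ whose zero divisors are $Z_i$ and $Z_i'$, respectively.
Let $W$ be the fiber product over $B$ of copies of $\PP\bigl(\OO(Z_1)\oplus\cdots\oplus\OO(Z_N)\bigr)$, one for each $s\in S$.
It is smooth and projective, of dimension $(N-1)(|S|+1)$.
Let $\LL_s$ be the tautological quotient on the factor $s$.
The components of the tautological surjection are sections $w_{s,i}$ of $\LL_s\otimes\OO(-Z_i)$, for $i\in[N]$. They have no common zero, and they restrict to homogeneous coordinates on each fiber of that factor. Put
\begin{equation*}
p_s=(y_iw_{s,i})_{i\in[N]},\qquad q_s=(z_iw_{s,i})_{i\in[N]}.
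\end{equation*}
These are column vectors of sections of $\LL_s$ and of $\LL_s\otimes\EE$, respectively.
For each $s$, choose a general complex $l\times N$ matrix $A_s$ and a general complex $k\times N$ matrix $A_s'$. In particular, all their maximal minors are nonzero.
Let $Y\subseteq W$ be the closed subscheme defined by the $(N-1)|S|$ equations
\begin{equation}\label{eq:Y}
A_sp_s=0,\qquad A_s'q_s=0\qquad(s\in S),
\end{equation}
and let $\rho:Y\to B$ be the projection.

Let $W^\circ\subseteq W$ be the open set on which none of the vectors $p_s,q_s$ is zero. We claim that $Y\subseteq W^\circ$.
Fix a point of $Y$ and an element $s\in S$, and let $I$ be the nonempty set of indices $i$ with $w_{s,i}\ne0$ at this point.
Suppose that $p_s=0$ there. Then $y_i=0$ for all $i\in I$, so~\eqref{eq:faces} gives $|I|\le k$ and $z_i\neq0$ for all $i\in I$.
Thus $q_s$ has support exactly $I$. Any $k$ columns of $A_s'$ are linearly independent, so $A_s'q_s\ne0$, contrary to~\eqref{eq:Y}.
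If instead $q_s=0$, then~\eqref{eq:faces} gives $|I|\le l$, the vector $p_s$ has support exactly $I$, and $A_sp_s\ne0$, which is again a contradiction.
The claim follows. It shows that the entries of $p_s$ and $q_s$ generate $\LL_s$ and $\LL_s\otimes\EE$ on $Y$, which proves~(i).

The equations~\eqref{eq:Y} are general members of linear systems that have no base points on $W^\circ$.
By Bertini's theorem~\cite[Corollary~III.10.9 and Remark~III.10.9.2]{Har77}, applied on $W^\circ$, the scheme $Y$ is smooth and each of its components has dimension $N-1$.
Over a point of $B$, the equations with index $s$ are $N-1$ linear equations in the $N$ coordinates $w_{s,i}$.
Each fiber of $\rho$ is thus a product of nonempty projective spaces.
So $\rho$ is a closed surjection with connected fibers onto the connected space $B$, and $Y$ is connected. Being smooth, $Y$ is irreducible.

Since $Y$ has the expected codimension, its class in $W$ is $\prod_st_s^l(t_s+\eps)^k$.
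By Lemma~\ref{lem:segre}, pushing forward along the factor $s$ sends
\begin{equation*}
t_s^{j_s}\,t_s^l(t_s+\eps)^k=\sum_{i=0}^k\binom ki\eps^i\,t_s^{N-1+j_s-i}
\end{equation*}
to $g_{j_s}$. Doing this for one factor at a time and using the projection formula proves~(ii).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
We begin with a sufficient condition for~\eqref{eq:main} that makes sense for any lattice polytope.

\begin{lemma}\label{lem:criterion}
Let $P$ be a lattice polytope of dimension $d$, and let $1\le i\le d-1$. Put $k=i+1$, $l=d+1-i$ and $B=B_{k,l}$, so that $N=d+3$.
Let $\pi:X\to B$ be a morphism from a smooth irreducible projective variety, and let $\eta$ be a class on $X$ such that
\begin{enumerate}
\item[\rm(H1)] $\eta$ is a product of $\dim X-2$ first Chern classes of globally generated line bundles;
\item[\rm(H2)] $\pi_*\eta$ is the class of a homogeneous polynomial $\omega\in\Q[\zeta_1,\ldots,\zeta_N,\eps]$ of degree $d$ with $\omega[J]=L_P(k-|J|)$ whenever $|J|\le k$.
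\end{enumerate}
Then the $h^*$-vector of $P$ satisfies~\eqref{eq:main} at the index $i$.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be linear forms in $\zeta_1,\ldots,\zeta_N,\eps$. The projection formula, (H2) and Lemma~\ref{lem:integral} give
\begin{equation}\label{eq:pairing}
\langle\alpha,\beta\rangle:=\int_X\alpha\beta\,\eta
=\sum_{|J|\le k}(-1)^{|J|}\,\alpha[J]\,\beta[J]\,L_P(k-|J|).
\end{equation}
On the other hand, \eqref{eq:hstar} says that
\begin{equation}\label{eq:hsum}
h_r=\sum_{j=0}^r(-1)^j\binom{d+1}{j}L_P(r-j).
\end{equation}
Take distinct $b,c\in[N]$. For the pairs $(\zeta_b,\zeta_c)$, $(\zeta_b,\zeta_c')$ and $(\zeta_b',\zeta_c')$, the sets contributing to~\eqref{eq:pairing} are those for which $J\cap\{b,c\}$ equals $\{b,c\}$, $\{b\}$ and $\emptyset$, respectively.
In each case, if $J$ contains $j$ of the other $N-2=d+1$ indices, then $(-1)^{|J|}\alpha[J]\beta[J]=(-1)^j$.
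Comparing with~\eqref{eq:hsum} and using $k=i+1$, we find
\begin{equation}\label{eq:offdiag}
\langle\zeta_b,\zeta_c\rangle=h_{i-1},\qquad
\langle\zeta_b,\zeta_c'\rangle=h_i,\qquad
\langle\zeta_b',\zeta_c'\rangle=h_{i+1}.
\end{equation}
We have $\zeta_b\zeta_b'=0$ on $B$. Pairing the identity $\zeta_b'-\zeta_b=\zeta_c'-\zeta_c$ with $\zeta_b$ and with $\zeta_b'$ therefore gives
\begin{equation}\label{eq:diag}
\langle\zeta_b,\zeta_b\rangle=h_{i-1}-h_i,\qquad
\langle\zeta_b,\zeta_b'\rangle=0,\qquad
\langle\zeta_b',\zeta_b'\rangle=h_{i+1}-h_i.
\end{equation}

Now let $\alpha=\zeta_1+\cdots+\zeta_N$ and $\beta=\zeta_1'+\cdots+\zeta_N'$. Summing~\eqref{eq:offdiag} and~\eqref{eq:diag}, we obtain
\begin{equation*}
\langle\alpha,\alpha\rangle=N(Nh_{i-1}-h_i),\qquad
\langle\alpha,\beta\rangle=N(N-1)h_i,\qquad
\langle\beta,\beta\rangle=N(Nh_{i+1}-h_i).
\end{equation*}
If $\langle\alpha,\alpha\rangle>0$ or $\langle\beta,\beta\rangle>0$, then (H1) and Lemma~\ref{lem:hodge} yield
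\begin{equation*}
(Nh_{i-1}-h_i)(Nh_{i+1}-h_i)\le(N-1)^2h_i^2,
\end{equation*}
which is~\eqref{eq:main}. Otherwise both factors on the left lie in $[-h_i,0]$, because the $h^*$-vector is nonnegative. Their product is then at most $h_i^2$, and~\eqref{eq:main} holds in this case too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $d\le1$, there is no inequality to prove and the $h^*$-vector is trivially trapezoidal. So let $d\ge2$, and use the notation of Section~\ref{sec:prelim} for $P=\F_G(a)$. The set $S$ of sources is nonempty, since $P$ is not a point.
Fix $1\le i\le d-1$, let $B$ be as in Lemma~\ref{lem:criterion}, and take $\rho:Y\to B$ and the bundles $\LL_s$ from Proposition~\ref{prop:Y}.

Over $Y$ we build the tower of projective bundles associated with the graph, as in the construction of quiver flag varieties~\cite{Cra11}.
Set $X_0=Y$. For $v=1,\ldots,n$ in turn, let
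\begin{equation*}
X_v=\PP\Bigl(\bigoplus_{e\in\In(v)}\LL_{u(e)}\Bigr)\longrightarrow X_{v-1},
\end{equation*}
let $\LL_v$ be its tautological quotient, and put $t_v=c_1(\LL_v)$.
This makes sense because $\In(v)$ is nonempty and the tails of its edges lie in $S\cup[v-1]$.
The variety $X=X_n$ is smooth, irreducible and projective, and
\begin{equation}\label{eq:dimX}
\dim X=d+2+\sum_{v=1}^n(r_v-1).
\end{equation}
Let $\pi:X\to B$ be the composite of the projections. Define
\begin{equation*}
\theta_v=t_v^{r_v-1}(t_v+\eps)^{o_v-1},\qquad \eta=\theta_1\cdots\theta_n.
\end{equation*}
We check the two hypotheses of Lemma~\ref{lem:criterion}.

\medskip
\noindent\textbf{Condition (H1).}
The bundles $\LL_v$ and $\LL_v\otimes\EE$ are quotients of
\begin{equation*}
\bigoplus_{e\in\In(v)}\LL_{u(e)}\qquad\text{and}\qquad\bigoplus_{e\in\In(v)}\LL_{u(e)}\otimes\EE,
\end{equation*}
respectively. By Proposition~\ref{prop:Y}(i) and induction on $v$, both are globally generated.
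Their first Chern classes are $t_v$ and $t_v+\eps$.
By~\eqref{eq:dim} and~\eqref{eq:dimX}, the number of these factors in $\eta$ is $\sum_v(r_v-1)+d=\dim X-2$.

\medskip
\noindent\textbf{Condition (H2).}
Evaluate the polynomials $\Phi_v$ of~\eqref{eq:Phi} at the classes $t_u$ and $\eps$.
By Lemma~\ref{lem:segre}, the pushforward along $X_v\to X_{v-1}$ sends $t_v^{r_v-1+j}$ to $M_v(t_v^j)$ for every $j\ge0$.
By the projection formula and~\eqref{eq:Phi}, it therefore sends
\begin{equation*}
\theta_1\cdots\theta_v\,\Phi_v\qquad\text{to}\qquad\theta_1\cdots\theta_{v-1}\,\Phi_{v-1}.
\end{equation*}
Since $\Phi_n=1$, the pushforward of $\eta$ to $Y$ is $\Phi_0$.
Proposition~\ref{prop:Y}(ii) now shows that $\pi_*\eta$ is the class of
\begin{equation*}
\omega=\sum_jc_j\,\eps^{d-|j|}\prod_{s\in S}g_{j_s},
\end{equation*}
which is homogeneous of degree $d$. For $|J|\le k$, equation~\eqref{eq:g} and Proposition~\ref{prop:count} give
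\begin{equation*}
\omega[J]=\sum_jc_j\prod_{s\in S}\binom{k-|J|}{j_s}=L_P(k-|J|).
\end{equation*}

\medskip
Lemma~\ref{lem:criterion} thus proves~\eqref{eq:main} for every $1\le i\le d-1$.
To deduce the shape of the $h^*$-vector, let $r$ be the largest index with $h_r>0$. By Lemma~\ref{lem:support}, all of $h_0,\ldots,h_r$ are positive.
Suppose that $0<i<r$, $h_{i-1}\ge h_i$ and $h_{i+1}\ge h_i$.
Both factors on the left of~\eqref{eq:main} are then at least $(d+2)h_i>0$, so~\eqref{eq:main} forces $h_{i-1}=h_i=h_{i+1}$.
Hence, for $0<i<r$,
\begin{equation*}
h_{i-1}>h_i\ \Longrightarrow\ h_i>h_{i+1},\qquad\qquad
h_{i-1}=h_i\ \Longrightarrow\ h_i\ge h_{i+1}.
\end{equation*}
The signs of $h_1-h_0,\ldots,h_r-h_{r-1}$ are therefore weakly decreasing, which means that the $h^*$-vector is trapezoidal.
\end{proof}

\begin{remark}
The hypothesis $a_v\ge0$ is used to replace the supply at $v$ by $a_v$ sources. Reversing all edges gives the same theorem for networks with one supply vertex and arbitrarily many demand vertices.
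Our proof does not cover general networks with several vertices of each kind, such as those defining transportation polytopes.
We also do not prove log-concavity: inequality~\eqref{eq:main} places no upper bound on $h_{i+1}$ when $h_i\ge(d+3)h_{i-1}$.
\end{remark}

\section{Applications}\label{sec:app}
Every face of $\F_G(a)$ is obtained by setting some coordinates equal to zero, that is, by deleting edges of $G$.
A Cartesian product of flow polytopes is the flow polytope of the graph obtained by identifying their sinks.
Theorem~\ref{thm:main} therefore extends to faces and products of any polytopes that are integrally equivalent to flow polytopes. We describe three such families.

For $a\in\N^n$, the \emph{Tesler polytope}~\cite{MMR17} consists of the nonnegative upper triangular $n\times n$ matrices $(x_{uv})$ with
\begin{equation*}
\sum_{w\ge v}x_{vw}-\sum_{u<v}x_{uv}=a_v,\qquad v\in[n].
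\end{equation*}
Reading $x_{vv}$ as the flow from $v$ to $n+1$ identifies it with $\F_G(a)$ for the complete graph $G$ on $[n+1]$.
Its Ehrhart polynomial is the Kostant partition function of type $A_n$ evaluated at $m(a_1,\ldots,a_n,-|a|)$.

For a partition $\lambda=(\lambda_1,\ldots,\lambda_n)$, the \emph{Gelfand--Tsetlin polytope} consists of the real triangular arrays with top row $\lambda$ in which consecutive rows interlace.
Liu, M\'esz\'aros, and St.~Dizier~\cite[Section~2]{LMS19} describe an integral equivalence with a flow polytope that has a single sink and whose nonzero supplies are differences $\lambda_{j-1}-\lambda_j$.

For $y\in\N^n$ and $r\ge1$, the \emph{generalized Pitman--Stanley polytope}~\cite{DHMR23,SP02} consists, in suitable lattice coordinates, of the real $r\times n$ matrices $(z_{ij})$ that increase weakly along rows and columns and satisfy
\begin{equation*}
0\le z_{ij}\le y_1+\cdots+y_j.
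\end{equation*}
Its realization as a flow polytope is due to Dugan, Hegarty, Morales, and Raymond~\cite{DHMR23}.
Explicitly, put $z_{i0}=0$ and $z_{r+1,j}=y_1+\cdots+y_j$.
Let each vertex $(i,j)\in[r]\times[n]$ send $z_{ij}-z_{i,j-1}$ to $(i-1,j)$ and $z_{i+1,j}-z_{ij}$ to $(i,j+1)$, where every position outside the grid stands for the sink.
The supply is then $y_j$ at $(r,j)$ and zero at the other grid vertices, and $z$ is recovered from the flow by taking partial sums.
The real-rootedness theorem of~\cite{AFM26} concerns the case $r=1$. Its proof uses magic positivity of the Ehrhart polynomial, which is shown there to fail for general $r$.

\begin{corollary}\label{cor:families}
Every nonempty face of a Tesler polytope, of a Gelfand--Tsetlin polytope, or of a generalized Pitman--Stanley polytope has a trapezoidal, and hence unimodal, $h^*$-vector.
The same is true of every finite Cartesian product of such faces.
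\end{corollary}

\end{document}
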